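\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\mb}{\bar m}
\newcommand{\st}{\rightsquigarrow}

\begin{document}
\allowdisplaybreaks

\title{\bf Fluctuations of the additive martingales of super-Brownian motion under the $L\log L$ condition alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_t(\lambda)$ be the additive martingale of a supercritical super-Brownian motion on the line. We describe the fluctuations of $W_\infty(\lambda)-W_t(\lambda)$ for every subcritical $\lambda\ne0$, assuming only the $L\log L$ condition. This difference always has an exact deterministic order of magnitude. Given the process, each subsequential limit is a superposition of stable laws with indices in $[1,2]$. The index $\alpha$ is weighted by $W_\infty(\alpha\lambda)$, and the critical index by the limit of the critical multiplicative martingale. A single branching mechanism produces every superposition of subcritical indices. We also give a necessary and sufficient condition for convergence along all times, with explicit norming constants, and the sharp moment condition for the extremal regime.
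\end{abstract}

\noindent\textbf{AMS 2020 Mathematics Subject Classification.} Primary 60J68; Secondary 60F05, 60G44, 35K57.

\medskip
\noindent\textbf{Keywords and Phrases.} Super-Brownian motion; Additive martingale; Stable law; K-P-P equation.

\section{Introduction}

\subsection{Super-Brownian motion and the additive martingale}

The letter $C$ stands for finite positive constants whose value may change. For a measure $M$ on $\R$ we write $\langle f,M\rangle:=\int f\,dM$ and $\|M\|:=\langle1,M\rangle$, and $M+x$ is the translate of $M$ by $x$. Brownian motion is denoted by $(B_t,\Pi_x)$ and its semigroup by $P_t$.

Let $(X_t)_{t\ge0}$ be a super-Brownian motion on $\R$ with $X_0=\delta_0$, natural filtration $(\F_t)$, and branching mechanism
\[
\psi(z)=-z+\psi_0(z),\qquad \psi_0(z)=bz^2+\int_{(0,\infty)}(\e^{-zr}-1+zr)\,\pi(dr),\qquad \psi(1)=0 .
\]
Here $b\ge0$ and $\int(r\wedge r^2)\pi(dr)<\infty$. Every supercritical mechanism with $\psi(\infty)=\infty$ takes this form after scaling, see \cite{Y}. The function $u_f(t,x):=-\log\E\,\e^{-\langle f,X_t+x\rangle}$ solves the K-P-P equation
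\begin{equation}\label{kpp}
\partial_tu=\tfrac12\partial_x^2u-\psi(u),\qquad u(0,\cdot)=f ,
\end{equation}
see \cite{Li}. The survival event $\mathcal S:=\{\|X_t\|\not\to0\}$ has probability $1-\e^{-1}$.

Put $e_\lambda(x):=\e^{-\lambda x}$ and $c(\lambda):=1+\lambda^2/2$. The additive martingale and its tail are
\[
W_t(\lambda):=\e^{-c(\lambda)t}\langle e_\lambda,X_t\rangle,\qquad V_t:=W_\infty(\lambda)-W_t(\lambda).
\]
The condition for $W_\infty(\lambda)$ to be non-degenerate is $|\lambda|<\sqrt2$ together with
\begin{equation}\tag{L}\label{L}
\int_{(1,\infty)}r\log r\,\pi(dr)<\infty .
\end{equation}
This is proved in \cite{KLMR} when
\begin{equation}\tag{A0}\label{A0}
\int^\infty\Big(\int_1^\xi\psi(z)\,dz\Big)^{-1/2}d\xi<\infty ,
\end{equation}
and we shall recover the sufficiency without \eqref{A0}. \emph{Condition \eqref{L} is in force throughout.}

The fluctuations of $V_t$ were obtained by Yang \cite{Y}. That paper assumes \eqref{A0}, and either finite variance or a tail expansion $\pi((r,\infty))=Ar^{-1-\beta}+O(r^{-1-\beta-\delta})$. It finds Gaussian or $(1+\beta)$-stable limits for small $|\lambda|$, a boundary case, and an extremal regime for large $|\lambda|$. The last two also require that $\psi(z)$ grow at least like a power $z^{p}$, $p>1$. The extremal regime is proved there whenever $\pi$ has a moment of order strictly larger than $\sqrt2/|\lambda|$.

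For Galton--Watson processes the subject goes back to Heyde \cite{Heyde}, and branching random walks are treated in \cite{IK,IKM1,IKM2}. Chataignier \cite{Ch} showed that the extremal limit for branching Brownian motion is conditionally stable. Ren, Song and Zhang \cite{RSZ} studied branching L\'evy processes with finite variance or regularly varying tails. All these results need a regular tail or a moment of order larger than one.

Our aim is to describe the fluctuations when nothing beyond \eqref{L} is assumed.

\subsection{Stable distributions and stable convergence}

For $1\le\alpha\le2$, let $S_\alpha$ have characteristic function $\exp\{(-i\theta)^\alpha\}$. Thus $S_1=-1$, $S_2$ is centred normal with variance $2$, and the others are spectrally positive and strictly stable. For an $\F_\infty$-measurable random function $L$, we write $Y_t\st L(\theta)$ if
\[
\E[\e^{i\theta Y_t};A]\to\E[\e^{L(\theta)};A]\qquad\text{for all }\theta\in\R,\ A\in\F_\infty .
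\]
This is stable convergence. If $L(\theta)=\xi(-i\theta)^\alpha$, it implies convergence in distribution to $\xi^{1/\alpha}S_\alpha$, with $S_\alpha$ independent of $\xi$. For $\alpha=1$ it is convergence in probability to $-\xi$.

\subsection{The main results}

By symmetry we take $0<\lambda<\sqrt2$. The simpler case $\lambda=0$ is discussed in Section \ref{sec:zero}. Some statements will use the extra condition
\begin{equation}\tag{P}\label{P}
\int_{(1,\infty)}r^{1+\beta}\pi(dr)<\infty\quad\text{for some }\beta\in(0,1).
\end{equation}
Let $\phi$ be the travelling wave of \eqref{kpp} with speed $\sqrt2$ and $\phi(0)=1/2$. The limit
\[
D_\infty:=\lim_{t\to\infty}\langle\phi(\cdot+\sqrt2t),X_t\rangle
\]
always exists, is finite, and is positive exactly on $\mathcal S$ (Section \ref{sec:kpp}). Under \eqref{P} one has $\phi(x)\sim c_\phi x\e^{-\sqrt2x}$, and we put $\partial W_\infty:=D_\infty/c_\phi$. If \eqref{A0} holds too, this is the limit of the derivative martingale \cite{KLMR}, denoted $\partial W_\infty^+$ in \cite{Y}.

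Set $\gamma:=3/(2\sqrt2)$, $\mb(t):=\sqrt2t-\gamma\log(1+t)$ and
\[
\Psi(\theta):=\theta\int_0^{\theta\wedge1}\frac{\psi_0(r)}{r^2}\,dr ,
\]
which is finite by \eqref{L}. We use three explicit normings:
\begin{align*}
\bar a_t&:=\e^{\lambda\mb(t)-c(\lambda)t}=(1+t)^{-\gamma\lambda}\e^{-(\sqrt2-\lambda)^2t/2},\\
a'_t&:=\text{the solution $a$ of }\ \e^t\,\Pi_0\big[\Psi(\e^{-\lambda B_t-c(\lambda)t}/a)\big]=1,\\
a''_t&:=\inf\Big\{a\ge\bar a_t:\ \e^t\,\Pi_0\Big[\Big(1\wedge\frac{(B_t+\mb(t))^+}{t}\Big)\Psi(\e^{-\lambda B_t-c(\lambda)t}/a)\Big]\le1\Big\}.
\end{align*}
Call a deterministic Radon measure $\rho$ on $I_\lambda:=[\lambda,2\lambda]\cap[\lambda,\sqrt2)$ \emph{admissible} if $\int W_\infty(\mu)\rho(d\mu)<\infty$ a.s.

\begin{theorem}\label{T1}
Assume only \eqref{L}.
\begin{description}
\item{(i)} There are constants $a_t>0$ such that every sequence of times tending to infinity has a subsequence along which
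\begin{equation}\label{main}
\frac{V_t}{a_t}\st\int_{I_\lambda}(-i\theta)^{\mu/\lambda}\,W_\infty(\mu)\,\rho(d\mu)+D_\infty\log\E\,\e^{i\theta S}.
\end{equation}
Here $\rho$ is admissible, $S$ is either zero or strictly $(\sqrt2/\lambda)$-stable, and $\rho$ and $S$ are not both zero. If $\lambda<\sqrt2/2$, then $S=0$. The measure $(1-\lambda\mu/2)\rho(d\mu)$ is the vague limit on $(-\sqrt2,\sqrt2)$ of
\[
\e^t\,\Pi_0\big[\Psi(\e^{-\lambda B_t-c(\lambda)t}/a_t);\,-B_t/t\in d\mu\big].
\]
In particular, on $\mathcal S$ the family $\log(|V_t|/a_t)$ is tight as $t\to\infty$.
\item{(ii)} One may take $a_t=a'_t$ if $\lambda<\sqrt2/2$, and $a_t=a''_t$ if \eqref{P} holds.
\end{description}
\end{theorem}

The integral in \eqref{main} cannot be replaced by anything smaller. In particular, the limits need not be conditionally stable.

\begin{theorem}\label{T2}
For each $\lambda\in(0,\sqrt2)$ there is a branching mechanism satisfying \eqref{L} with the following property. For every admissible $\rho$ there are $t_n\to\infty$ and $b_n>0$ such that
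\[
V_{t_n}/b_n\st\int_{I_\lambda}(-i\theta)^{\mu/\lambda}W_\infty(\mu)\rho(d\mu).
\]
\end{theorem}

The next theorem says when no subsequence is needed. Put $\alpha_*:=2\wedge(\sqrt2/\lambda)$, and consider the condition
\begin{equation}\tag{M}\label{M}
\lambda>\sqrt2/2\quad\text{and}\quad\int_{(1,\infty)}r^{\sqrt2/\lambda}\log r\,\pi(dr)<\infty .
\end{equation}

\begin{theorem}\label{T3}
There are $b_t>0$ such that $V_t/b_t$ converges in distribution to a limit that is not identically zero if and only if
\begin{equation}\label{index}
\alpha:=\lim_{\theta\downarrow0}\Big(\alpha_*\wedge\frac{\log\Psi(\theta)}{\log\theta}\Big)
\end{equation}
exists. In that case $1\le\alpha\le\alpha_*$, and one of the following occurs.
\begin{description}
\item{(i)} If $\alpha\lambda<\sqrt2$, then $V_t/a'_t\st(1-\alpha\lambda^2/2)^{-1}W_\infty(\alpha\lambda)(-i\theta)^\alpha$.
\item{(ii)} If $\alpha\lambda=\sqrt2$ and \eqref{M} fails, then $a''_t/\bar a_t\to\infty$ and $V_t/a''_t\st2(1-\alpha\lambda^2/2)^{-1}\partial W_\infty(-i\theta)^\alpha$.
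\item{(iii)} If \eqref{M} holds, which forces \eqref{index} with $\alpha\lambda=\sqrt2$, then $V_t/\bar a_t\st\partial W_\infty\log\E\,\e^{i\theta S}$ for a non-degenerate strictly $\alpha$-stable $S$.
\end{description}
Moreover, \eqref{M} is necessary for $V_t/\bar a_t$ to converge to a non-zero limit.
\end{theorem}

Under the hypotheses of \cite{Y} one has $\Psi(\theta)\sim\mathrm{const}\cdot\theta^2$ or $\Psi(\theta)\sim\mathrm{const}\cdot\theta^{1+\beta}$. So Theorem \ref{T3} and Section \ref{sec:zero} contain both main theorems of that paper, now without any condition on $\psi$ at infinity. Regular variation is not needed: $\pi((r,\infty))=r^{-p+o(1)}$ with $1<p<2$ implies \eqref{index}. The index $1$ occurs as well. If $\pi((r,\infty))\sim r^{-1}(\log r)^{-p}$ with $p>2$, then $t^{p-2}V_t$ converges in probability to a negative multiple of $W_\infty(\lambda)$.

Two things are left non-explicit. We do not compute the scale and skewness of $S$ in \eqref{main} and in Theorem \ref{T3}(iii). Also, if $\lambda\ge\sqrt2/2$ and \eqref{P} fails, $a_t$ is given only through a level set of a solution of \eqref{kpp}, see \eqref{defm}.

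As in \cite{Y}, the proof starts from the conditional characteristic function of $V_t$ given $\F_t$. The mass travelling at subcritical speeds obeys an $L^1$ local law of large numbers, in the spirit of Biggins \cite{Big}. Its density near $-\mu t$ is locally exponential, and this produces the index $\mu/\lambda$ whatever $\psi$ is. The mass travelling at speed $\sqrt2$ is handled by the steepness comparison of \cite{KPP,U,Lau,DGM}, which needs no moments.

Two analytic results are relatives of ours. Condition \eqref{index} parallels Bramson's criterion \cite{Br} for convergence to a travelling wave. The superpositions in \eqref{main} parallel the entire solutions of Hamel and Nadirashvili \cite{HN}; see also \cite{GWZ}. Neither is used below.

\section{Preliminary of proofs}

\subsection{The K-P-P equation and the critical wave}\label{sec:kpp}

Let $k(z):=\psi_0(z)/z$. Then $k$ is nondecreasing and $k(z)/z$ is nonincreasing. Condition \eqref{L} means $\int_0^1k(r)r^{-1}dr<\infty$, and \eqref{P} gives $k(r)=O(r^\beta)$ as $r\downarrow0$. All initial data below are nonnegative and of at most exponential growth. We use the standard relations
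\begin{gather}
u_f(t,x)=\e^t\,\Pi_x\Big[f(B_t)\exp\Big\{-\int_0^tk(u_f(t-r,B_r))\,dr\Big\}\Big]\le\e^tP_tf(x),\label{FK}\\
u_f\le u_{f+g}\le u_f+u_g,\qquad u_{Kf}\le Ku_f\ \ (K\ge1),\qquad u_f(t,\cdot)\le1+P_tf.\label{sub}
\end{gather}
The last one holds because $\psi\ge0$ on $[1,\infty)$, so that $1+P_tf$ is a supersolution.

Write $f\succ g$ ($f$ is steeper than $g$) if there are no $x<y$ with $f(x)<g(x)$ and $f(y)>g(y)$. This relation passes to pointwise limits. The next lemma is classical; we include the Karlin--McGregor argument.

\begin{lemma}\label{cross}
If $f\succ g$, then $u_f(t,\cdot)\succ u_g(t,\cdot)$ for all $t>0$.
\end{lemma}
\begin{proof}
By truncation we may assume $f,g$ bounded. Then $u_f-u_g$ solves a linear equation with a bounded potential $Q$. Hence $(u_f-u_g)(t,\cdot)=A_+-A_-$, where
\[
A_\pm(x)=\Pi_x\big[(f-g)^\pm(B_t)\,\e^{\int_0^tQ(t-r,B_r)dr}\big].
\]
For $x<y$, the product $A_-(x)A_+(y)$ is an expectation over two independent paths that end in reverse order. Exchanging them after their first meeting gives $A_-(x)A_+(y)\le A_+(x)A_-(y)$. This rules out having both $A_+(x)<A_-(x)$ and $A_+(y)>A_-(y)$.
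\end{proof}

Let $H:=u_{1_{(-\infty,0]}}$, and define $h_t$ by $H(t,h_t)=1/2$. We quote three facts.
\begin{description}
\item{(F1)} There is a unique decreasing solution of $\frac12\phi''+\sqrt2\phi'=\psi(\phi)$ with $\phi(-\infty)=1$, $\phi(0)=1/2$ and $\phi(\infty)=0$. One has $H(t,h_t+\cdot)\to\phi$ uniformly, and $h_t/t\to\sqrt2$. See \cite{KPP}, and \cite{U} or \cite[Theorem 1.12]{DGM} for nonlinearities that are only $C^1$.
\item{(F2)} Under \eqref{P}, $h_t=\mb(t)+O(1)$, and $\phi(x)\sim c_\phi x\e^{-\sqrt2x}$ as $x\to\infty$ with $c_\phi>0$ \cite{Br}.
\item{(F3)} Under \eqref{P}, if $f\ge0$ is bounded and $\int_0^\infty y\e^{\sqrt2y}f(y)dy<\infty$, then $\langle f,X_t+\mb(t)\rangle$ converges in distribution to a finite random variable \cite{RYZ}.
\end{description}

The positive function $w=-\phi'/\phi$ satisfies $w'=(w-\sqrt2)^2-2k(\phi)$. Since $w$ does not explode and $k(\phi(x))\to0$, we get $w(x)\to\sqrt2$ as $x\to\infty$.

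For each $x$, $\exp\{-\langle\phi(\cdot+x+\sqrt2t),X_t\rangle\}$ is a bounded martingale. Also $\phi(y+x)/\phi(y)\to\e^{-\sqrt2x}$ as $y\to\infty$, and $\E X_t((-\infty,K-\sqrt2t])\to0$ for each $K$. So $D_\infty$ exists and
\begin{equation}\label{D}
\E\big[\exp\{-\e^{-\sqrt2x}D_\infty\}\,\big|\,\F_t\big]=\exp\{-\langle\phi(\cdot+x+\sqrt2t),X_t\rangle\}.
\end{equation}
Letting $x\to\pm\infty$ shows that $D_\infty<\infty$ and $\p(D_\infty=0\,|\,\F_t)=\e^{-\|X_t\|}$. Hence $\{D_\infty>0\}=\mathcal S$ a.s.

A step function is steeper than each translate of $\phi$. So Lemma \ref{cross} gives
\begin{equation}\label{Hphi}
H(t,h_t+x)\le\phi(x),\qquad x\ge0 .
\end{equation}

\begin{lemma}\label{ext}
Assume \eqref{P}. If $0\le g\le Ce_\lambda$ and $\int_0^\infty y\e^{\sqrt2y}g(y)dy<\infty$, then $\langle g,X_t+\mb(t)\rangle$ converges in distribution to a finite random variable.
\end{lemma}
\begin{proof}
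By \eqref{sub}, \eqref{Hphi} and (F2), for large $A$,
\[
u_{e_\lambda1_{(-\infty,-A]}}(t,\mb(t))\le\sum_{j\ge0}\e^{\lambda(A+j+1)}\phi(A+j-C).
\]
This tends to $0$ as $A\to\infty$, uniformly in $t$. Now apply (F3) to $g1_{(-A,\infty)}$.
\end{proof}

\subsection{A local law of large numbers}

Let $G_t(x):=\e^t(2\pi t)^{-1/2}\e^{-x^2/2t}$ be the density of $\E X_t$, and write $G_t(I):=\int_IG_t$.

\begin{lemma}\label{lln}
Fix $\delta\in(0,1]$, and let $I=[-\mu t,-\mu t+\delta)$. As $t\to\infty$, both $W_t(\mu)$ and $X_t(I)/G_t(I)$ converge to $W_\infty(\mu)$ in $L^1$, uniformly for $\mu$ in compact subsets of $(-\sqrt2,\sqrt2)$. In particular, $\mu\mapsto W_\infty(\mu)$ is continuous in $L^1$ and has mean one.
\end{lemma}
\begin{proof}
Let $f$ be $\e^{-c(\mu)t}e_\mu$ or $1_I/G_t(I)$, with $t\ge1$. Put $f_r:=\e^{t-r}P_{t-r}f$ and $M_r:=\langle f_r,X_r\rangle$. In both cases
\begin{equation}\label{fr}
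f_r(z)\le C\sqrt{1+r}\,\e^{-\mu z-c(\mu)r},\qquad0\le r\le t .
\end{equation}
In the second case this follows from three bounds: $G_t(I)\ge C^{-1}t^{-1/2}\e^{t-\mu^2t/2}$; the inequality $t\le(1+r)(1+t-r)$; and, by Girsanov's formula,
\[
P_{t-r}1_I(z)\le C(1+t-r)^{-1/2}\e^{-\mu z-\mu^2t+\mu^2(t-r)/2}.
\]

Let $\Pi^f$ have density $\e^tf(B_t)$ with respect to $\Pi_0$. Under $\Pi^f$, the process $B_r+\mu r$ is either a Brownian motion, or a Brownian bridge of length $t$ plus a term bounded by $1$. Also
\[
\mu B_r+c(\mu)r=(1-\mu^2/2)r+\mu(B_r+\mu r).
\]
So by \eqref{fr} there are $\eta>0$ and $\epsilon(s)\to0$, independent of $t$ and $\mu$, such that
\[
\Pi^f\big(f_r(B_r)>\e^{-\eta r}\text{ for some }r\in[s,t]\big)\le\epsilon(s).
\]
Put $A:=\langle f_s-u_f(t-s,\cdot),X_s\rangle\ge0$. By \eqref{FK} and $u_f(t-r,\cdot)\le f_r$,
\[
\E A\le\Pi^f\Big[1-\e^{-\int_s^tk(f_r(B_r))dr}\Big]\le\epsilon(s)+\int_s^\infty k(\e^{-\eta r})\,dr .
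\]
By \eqref{L}, this tends to $0$ as $s\to\infty$.

The variable $Z:=M_t-M_s+A$ has $\E\,\e^{-Z}=1$ and $\E Z=\E A$. Since $\e^{-x}-1+x\ge(|x|\wedge x^2)/3$ on $\R$, we obtain $\E|Z|\le3\E A+\sqrt{3\E A}$. Thus $\E|M_t-M_s|\to0$ as $s\to\infty$, uniformly in $t\ge s$ and $\mu$.

This settles the first case. In the second, $f_s(z)\to\e^{-\mu z-c(\mu)s}$ as $t\to\infty$, uniformly in $\mu$. By \eqref{fr}, $M_s-W_s(\mu)\to0$ in $L^1$, uniformly in $\mu$, and the claim follows.
\end{proof}

For $0<\mu<\sqrt2$ put $\nu(\mu):=c(\mu)/\mu>\sqrt2$ and
\[
\phi_\mu(x):=-\log\E\exp\{-\e^{-\mu x}W_\infty(\mu)\}\le\e^{-\mu x}.
\]
The branching property gives $u_{\phi_\mu}(t,x)=\phi_\mu(x-\nu(\mu)t)$. By \eqref{sub}, $\phi_\mu(x)\le1+\e^{-\mu x-t}$ for all $t$, so $\phi_\mu\le1$. Thus $\phi_\mu$ is a decreasing solution of
\begin{equation}\label{ode}
\tfrac12\phi_\mu''+\nu(\mu)\phi_\mu'=\psi(\phi_\mu)
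\end{equation}
with limits $1$ and $0$. As for $D_\infty$, it follows that $\{W_\infty(\mu)>0\}=\mathcal S$ a.s. By compactness and the uniqueness in (F1), the translate of $\phi_\mu$ that equals $1/2$ at $0$ tends to $\phi$ as $\mu\uparrow\sqrt2$.

\subsection{The conditional law of the tail martingale}

The variable $W_\infty(\lambda)$ is infinitely divisible with mean one, and its Laplace exponent $U$ is bounded. So $U(z)=\int(1-\e^{-zr})\ell(dr)$ for a measure $\ell$ with $\int r\,\ell(dr)=1$. For $\re z\ge0$ and $y\in\R$, put
\[
\Phi(z):=z-U(z)=\int(\e^{-zr}-1+zr)\,\ell(dr),\qquad\varphi(y):=\Phi(\e^{-\lambda y}).
\]
From this formula, $\Phi$ is convex on $\R_+$, $\varphi\le e_\lambda$, and
\begin{equation}\label{Phi}
K\Phi(\theta)\le\Phi(K\theta)\le K^2\Phi(\theta)\quad(K\ge1,\ \theta>0),\qquad|\Phi(z)|+|z\Phi'(z)|\le C\Phi(|z|).
\end{equation}
The first two inequalities also hold for $\Psi$, by the monotonicity properties of $k$.

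We write normings in the form $a=\e^{\lambda m-c(\lambda)t}$. The Markov and branching properties give
\begin{equation}\label{cond}
\E[\e^{-zV_t/a}\,|\,\F_t]=\e^{\Lambda(z)},\qquad\Lambda(z):=\int\Phi(z\e^{-\lambda(x+m)})X_t(dx).
\end{equation}
Given sequences $t_n\to\infty$ and $m_n$, let $\Lambda_n$ be the corresponding function. Let $\Lambda_n^J$ be the same integral restricted to $-x/t_n\in J$. Since $|\e^{\Lambda_n(-i\theta)}|\le1$, the relation $V_{t_n}/a_n\st L(\theta)$ holds as soon as $\E[\e^{\Lambda_n(-i\theta)};A]\to\E[\e^{L(\theta)};A]$ for $A\in\bigcup_s\F_s$.

By \eqref{Phi},
\begin{equation}\label{equi}
|\Lambda_n^J(z)|+|z(\Lambda_n^J)'(z)|\le C(|z|+|z|^2)\Lambda_n^J(1).
\end{equation}
Suppose $\Lambda_n^J$ converges in probability at every positive rational. By \eqref{equi} and Vitali's theorem, applied along a.s.\ convergent subsequences, it then converges in probability at every $z$ with $\re z\ge0$, to the analytic continuation of the limit. We use this without further mention.

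\begin{lemma}\label{PhiPsi}
Let $q:=2/\lambda^2$, so that $q>\alpha_*$, and let $\widetilde\Psi(\theta):=\Phi(\theta)-\theta\Phi'(\theta)/q$. Then $\widetilde\Psi(\theta)\sim\Psi(\theta)$ as $\theta\downarrow0$, and for all $\theta>0$,
\begin{equation}\label{comp}
C^{-1}\Psi(\theta)\le\Phi(\theta)\le C\int_1^\infty r^{-q-1}\Psi(r\theta)\,dr .
\end{equation}
\end{lemma}
\begin{proof}
We have $\phi_\lambda(x)=U(\e^{-\lambda x})$. With $\mathsf D=\theta\,d/d\theta$, equation \eqref{ode} reads $(\mathsf D-1)(1-\mathsf D/q)\Phi=\psi_0(U)$. In other words, $(\widetilde\Psi/\theta)'=\psi_0(U)/\theta^2$. Since $\Phi'(0)=0$,
\[
\widetilde\Psi(\theta)=\theta\int_0^\theta\psi_0(U(r))r^{-2}dr .
\]
Now $U(r)\sim r$ at $0$ and $U\le1$. So $\widetilde\Psi\sim\Psi$ at $0$, and $\widetilde\Psi\asymp\Psi$ on $(0,\infty)$. Finally $\widetilde\Psi\le\Phi$, and solving $(1-\mathsf D/q)\Phi=\widetilde\Psi$ with $\Phi(\theta)\le\theta$ gives $\Phi(\theta)=q\int_1^\infty r^{-q-1}\widetilde\Psi(r\theta)dr$.
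\end{proof}

\subsection{The mass with subcritical speed}

Let $\rho_n$ be the image of $\varphi(x+m_n)G_{t_n}(x)dx$ under $x\mapsto\mu=-x/t_n$. Thus $\rho_n(J)=\E\Lambda_n^J(1)$. Define $\rho_n^\Psi$ in the same way, with $\Psi$ in place of $\Phi$. Vague convergence always refers to $(-\sqrt2,\sqrt2)$.

\begin{proposition}\label{bulk}
\begin{description}
\item{(i)} If $\Lambda_n(1)$ is tight, then $\rho_n((-\infty,\mu_1])$ is bounded for each $\mu_1<\sqrt2$.
\item{(ii)} Suppose $\rho_n\to\rho$ vaguely. Then $\rho$ is carried by $I_\lambda$, and $\rho_n((-\infty,0])\to0$. If $J=(-\infty,\mu_1]$ with $0<\mu_1<\sqrt2$ and $\rho(\{\mu_1\})=0$, then
\begin{equation}\label{bulkconv}
\Lambda_n^J(z)\to\int_Jz^{\mu/\lambda}W_\infty(\mu)\rho(d\mu)\quad\text{in probability},\qquad\re z\ge0 .
\end{equation}
If also $\liminf m_n/t_n\ge\sqrt2$, then $\rho_n^\Psi\to(1-\lambda\mu/2)\rho(d\mu)$ vaguely.
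\item{(iii)} Suppose in addition that $\rho_n((\mu_1,\infty))\to0$ for some $\mu_1<\sqrt2$. This is automatic if $\lambda<\sqrt2/2$. Then \eqref{bulkconv} holds with $J=\R$, and the measures in (ii) converge weakly on $\R$.
\end{description}
\end{proposition}
\begin{proof}
By \eqref{Phi},
\begin{equation}\label{logder}
-2\lambda-x/t_n\le\frac{d}{dx}\log\big(\varphi(x+m_n)G_{t_n}(x)\big)\le-\lambda-x/t_n .
\end{equation}
Let $J\subset(-\sqrt2,\sqrt2)$ be a compact interval of positive length. Cut $-t_nJ$ into intervals of length $\delta$. On each of them $\varphi(\cdot+m_n)$ varies by a factor $1+O(\delta)$. By \eqref{logder}, the leftover piece carries mass $O(\delta)\rho_n(J)$. Apply Lemma \ref{lln} to each interval, sum, and let $\delta\to0$. This gives
\begin{equation}\label{L1}
\E\Big|\Lambda_n^J(1)-\int_JW_\infty(\mu)\rho_n(d\mu)\Big|=o(\rho_n(J)).
\end{equation}

(i) Suppose $\rho_n(J)\to\infty$ along a subsequence. Along a further one, the normalized restriction of $\rho_n$ to $J$ converges to a probability $\sigma$. By \eqref{L1} and $L^1$-continuity, $\Lambda_n^J(1)/\rho_n(J)\to\int W_\infty\,d\sigma$. This limit has mean one, which contradicts tightness. Moreover, \eqref{logder} gives $\rho_n((-\infty,0])\le C\rho_n([-1/t_n,0])$. This proves (i).

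(ii) We have $G_t(x+w)/G_t(x)=\e^{-xw/t-w^2/2t}$. Hence replacing $m_n$ by $m_n-w$ changes the vague limit to $\e^{\mu w}\rho(d\mu)$. For $w>0$ this lies between $\e^{\lambda w}\rho$ and $\e^{2\lambda w}\rho$, by \eqref{Phi}. So $\rho$ is carried by $I_\lambda$, and then $\rho_n((-\infty,0])\to0$. Now \eqref{L1}, applied to $m_n-w$, proves \eqref{bulkconv} for $z=\e^{\lambda w}$, and so for all $z$.

Let $\eta\ge0$ be continuous with compact support in $(-\sqrt2,\sqrt2)$. The convex functions
\[
F_n(\theta):=\int\eta(-x/t_n)\Phi(\theta\e^{-\lambda(x+m_n)})G_{t_n}(x)\,dx
\]
converge to $\int\eta(\mu)\theta^{\mu/\lambda}\rho(d\mu)$, so their derivatives converge too. Therefore
\[
F_n(1)-F_n'(1)/q\to\int\eta(\mu)(1-\lambda\mu/2)\rho(d\mu).
\]
The left side is the integral $F_n(1)$ with $\widetilde\Psi$ in place of $\Phi$. If $\liminf m_n/t_n\ge\sqrt2$, the argument $\e^{-\lambda(x+m_n)}$ tends to $0$ uniformly on the domain of integration. So Lemma \ref{PhiPsi} lets us replace $\widetilde\Psi$ by $\Psi$.

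(iii) The assertions follow from \eqref{equi} and $\Psi\le C\Phi$. If $2\lambda<\mu_1<\sqrt2$, then \eqref{logder} gives $\rho_n((\mu_1,\infty))\le C\rho_n([\mu_1,\mu_1+1/t_n])$, which tends to $0$.
\end{proof}

\subsection{The mass with critical speed}

The next proposition uses no moment condition.

\begin{proposition}\label{edge}
Let $t_n\to\infty$, $\epsilon_n\to0$ and $h_n=h_{t_n}+O(1)$. Let $g_n$ be Borel functions with $|g_n|\le Ce_\lambda1_{(-\infty,\epsilon_nt_n]}$. Suppose that either
\begin{description}
\item{(i)} $g_n\ge0$, or
\item{(ii)} $g_n$ is complex, $\re g_n\ge0$, and $\langle|g_n|,X_{t_n}+h_n\rangle$ is tight.
\end{description}
Then there are a subsequence and a constant $\kappa$ such that, for all $x\in\R$ and $A\in\F_\infty$,
\begin{equation}\label{edgeconv}
\E\big[\e^{-\langle g_n,X_{t_n}+h_n+x\rangle};A\big]\to\E\big[\exp\{-\kappa\e^{-\sqrt2x}D_\infty\};A\big].
\end{equation}
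In case (i), $\kappa\in[0,\infty]$, with the convention $\infty\cdot0=0$. In case (ii), $\kappa$ is a complex number with $\re\kappa\ge0$.
\end{proposition}
\begin{proof}
(i) Put $v_n(s,x):=u_{g_n}(t_n+s,h_n+x)$. By \eqref{sub},
\[
v_n(s,x)\le1+C\e^{-\lambda(h_n+x)+\lambda^2(t_n+s)/2}=1+o(1)\e^{-\lambda x},
\]
locally uniformly in $s$. By parabolic estimates, a subsequence converges locally uniformly to a solution $v$ of the equation in \eqref{kpp} on $\R^2$, with $0\le v\le1$. By the strong maximum principle and uniqueness, either $v\equiv0$, or $v\equiv1$, or $0<v<1$. In the last case we show that $v$ is a critical wave. Fix $s,y_0\in\R$.

\emph{Step 1: $v(s,\cdot)\succ\phi(\cdot-y_0)$.} Fix $0<\mu<\sqrt2$, and let
\[
w_n(y):=\phi_\mu\big(y-h_n-y_0+\nu(\mu)(t_n+s)\big).
\]
Then $u_{w_n}(t_n+s,h_n+x)=\phi_\mu(x-y_0)$. Since $\nu(\mu)>\sqrt2$, there is $\delta>0$ with $w_n\le\e^{-\delta t_n}e_\mu$ for large $n$. The function $\tilde g_n:=g_n+w_n1_{(-\infty,\epsilon_nt_n]}$ satisfies $\tilde g_n\succ w_n$. Also
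\[
0\le\tilde g_n-g_n\le\e^{-\delta t_n+o(t_n)}e_{\sqrt2}.
\]
By \eqref{FK} and \eqref{sub},
\[
0\le(u_{\tilde g_n}-u_{g_n})(t_n+s,h_n+x)\le\e^{-\delta t_n+o(t_n)}\,\e^{2(t_n+s)-\sqrt2(h_n+x)}\to0 .
\]
So Lemma \ref{cross} gives $v(s,\cdot)\succ\phi_\mu(\cdot-y_0)$. This holds for every $y_0$, and we let $\mu\uparrow\sqrt2$.

\emph{Step 2: $\phi(\cdot-y_0)\succ v(s,\cdot)$.} For $T>0$ we have $1_{(-\infty,y_0-h_T]}\succ v(s-T,\cdot)$. Hence $H(T,h_T+\cdot-y_0)\succ v(s,\cdot)$. Let $T\to\infty$ and use (F1).

By the two steps, for no $y_0$ does $v(s,\cdot)-\phi(\cdot-y_0)$ take both signs. So $x-\phi^{-1}(v(s,x))$ is constant in $x$. By uniqueness for \eqref{kpp}, $v(s,x)=\phi(x-\sqrt2s-y_1)$ for some $y_1$.

Put $\kappa=\e^{\sqrt2y_1}$ in this case, $\kappa=0$ if $v\equiv0$, and $\kappa=\infty$ if $v\equiv1$. By the Markov property and dominated convergence,
\[
\E\big[\e^{-\langle g_n,X_{t_n}+h_n+x\rangle}\,\big|\,\F_s\big]=\e^{-\langle v_n(-s,\cdot+x),X_s\rangle}\to\e^{-\langle v(-s,\cdot+x),X_s\rangle}.
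\]
With \eqref{D} this proves \eqref{edgeconv} for $A\in\F_s$, and by approximation for $A\in\F_\infty$.

(ii) Put $g_n^1=\re g_n$, $g_n^2=(\im g_n)^+$ and $g_n^3=(\im g_n)^-$. Apply (i) to $\sum_jp_jg_n^j$ for all rational $p\in\R_+^3$, along a common subsequence, and call the constants $\kappa(p)$. They are monotone in $p$. By tightness they are finite and tend to $0$ with $p$.

So for each $x$ the vector $(\langle g_n^j,X_{t_n}+h_n+x\rangle)_{j\le3}$ converges stably, with conditional Laplace transform $\exp\{-\kappa(p)\e^{-\sqrt2x}D_\infty\}$. Since $x$ is arbitrary, $\e^{-\delta\kappa(\cdot)}$ is the Laplace transform of a probability on $\R_+^3$ for arbitrarily small $\delta>0$. Hence $\kappa(\cdot)$ is the exponent of an infinitely divisible law. Its L\'evy--Khintchine formula defines $\kappa(1,i,-i)$, which is the required constant.
\end{proof}

Under \eqref{P} we can compute $\kappa$ for test functions that live far behind the front. Put
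\[
\omega_t(x):=\Big(1\wedge\frac{(x+\mb(t))^+}{t}\Big)G_t(x).
\]
We shall use the identity
\begin{equation}\label{Gform}
G_s(\mb(s)+x-y)=\frac{(1+s)^{3/2}}{\sqrt{2\pi s}}\exp\Big\{\sqrt2(y-x)-\frac{(y-x+\gamma\log(1+s))^2}{2s}\Big\}.
\end{equation}

\begin{proposition}\label{near}
Assume \eqref{P}. Let $t_n,K_n\to\infty$, $\epsilon_n\to0$ and $0\le g_n\le Ce_\lambda1_{[K_n,\epsilon_nt_n]}$. If
\[
\int g_n(x+\mb(t_n))\,\omega_{t_n}(x)\,dx\to N<\infty,
\]
then $\langle g_n,X_{t_n}+\mb(t_n)\rangle\to2N\partial W_\infty$ in probability.
\end{proposition}
\begin{proof}
Write $t=t_n$, $g=g_n$ and $v=u_g$. For large $n$ we have $g\le1$, so $v\le1$. We use the curve $\zeta_s$ and the bridge probabilities $Q_s$ of Lemma \ref{bridge}. By concavity of the logarithm, there is a constant $A_0$ with $|\mb(r)-r\mb(s)/s|\le A_0\zeta_s(r)$ for $0\le r\le s$.

\emph{Step 1: upper bound.} By (F1) and (F2), there is $M\ge1$ with $MH(s,\mb(s))\ge1$ for all $s>0$. For $K\ge0$, the function $w(s,x)=MH(s,x+K)$ is a supersolution of \eqref{kpp}, because $k$ is nondecreasing. So $v-w$ is a subsolution of a linear equation with potential at most $1$. It is nonpositive on the curve $x=\mb(s)-K$, and at most $g$ at time $0$. Apply the Feynman--Kac formula stopped at that curve, together with \eqref{Hphi} and (F2). For $x\ge0$ this gives
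\begin{equation}\label{up}
v(s,\mb(s)+x)\le\int g(y)G_s(\mb(s)+x-y)Q_s(x+K,y+K;-A_0)\,dy+C(1+x+K)\e^{-\sqrt2(x+K)},
\end{equation}
with $C$ independent of $K$.

\emph{Step 2: an a priori bound.} We claim that
\begin{equation}\label{apriori}
v(s,\mb(s)+x)\le C\e^{-(\lambda\wedge1)x},\qquad x\ge0,\ 0\le s\le t .
\end{equation}
For $s\le1$ this follows from \eqref{FK}. For $s\ge1$, put
\[
Y=y+\gamma\log(1+t),\qquad p=Y/t,\qquad x'=x+\gamma\log\frac{1+t}{1+s}.
\]
Then $p=o(1)$ uniformly on the support of $g$. Since $\log\frac{1+t}{1+s}\le\sqrt{t-s}$,
\[
\frac{(Y-x')^2}{2s}\ge p(Y-x')-\frac{p^2s}2\ge\frac{Y^2}{2t}-px+\frac{p^2(t-s)}2-p\gamma\sqrt{t-s}\ge\frac{Y^2}{2t}-px-\frac{\gamma^2}2 .
\]
Use \eqref{up} with $K=0$, the identity \eqref{Gform}, and the bound $Q_s\le C(1+x)(1+y)/s$. The integral in \eqref{up} is then at most
\[
C(1+x)\e^{-(\sqrt2-o(1))x}\int g(y)\frac yt\,G_t(\mb(t)-y)\,dy .
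\]
The last integral tends to $N$, which proves \eqref{apriori}.

\emph{Step 3: lower bound.} In \eqref{FK}, keep only the paths with $B_r>\mb(t-r)+A\zeta_t(r)$ for all $r\le t$. By \eqref{apriori} and $k(r)=O(r^\beta)$, on these paths the integral of $k$ is at most some $\delta(A)$, where $\delta(A)\to0$ as $A\to\infty$. Therefore
\begin{equation}\label{low}
v(t,\mb(t)+x)\ge\e^{-\delta(A)}\int g(y)G_t(\mb(t)+x-y)Q_t(x,y;A+A_0)\,dy .
\end{equation}

\emph{Step 4: conclusion.} For fixed $x>0$, uniformly on the support of $g$,
\[
(1-\e^{-2xy/t})\,G_t(\mb(t)+x-y)\sim2x\e^{-\sqrt2x}\,\frac yt\,G_t(\mb(t)-y).
\]
Apply Lemma \ref{bridge} in \eqref{up} and \eqref{low}. Let $n\to\infty$, then $x\to\infty$, and then $A,K\to\infty$. We find that both the upper and the lower limit in $n$ of $v(t,\mb(t)+x)$ equal $(2N+o(1))x\e^{-\sqrt2x}$ as $x\to\infty$.

By \eqref{D} and (F2), every subsequential constant $\kappa$ in \eqref{edgeconv}, with $h_n=\mb(t_n)$, thus equals $2N/c_\phi$. The same argument applies to all positive multiples of $g_n$. Hence $\langle g_n,X_{t_n}+\mb(t_n)\rangle$ converges stably to the $\F_\infty$-measurable variable $2N\partial W_\infty$. This is convergence in probability.
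\end{proof}

Let $N_n:=\int\varphi(x+m_n)\omega_{t_n}(x)dx$, and define $N_n^\Psi$ with $\Psi$ in place of $\Phi$.

\begin{lemma}\label{pure}
Assume \eqref{P}. Suppose that $d_n:=m_n-\mb(t_n)\to\infty$, that $\rho_n\to0$ vaguely, and that $N_n\to N<\infty$. Then $\Lambda_n(z)\to2Nz^{\sqrt2/\lambda}\partial W_\infty$ in probability, and $N_n^\Psi\to(1-\lambda/\sqrt2)N$.
\end{lemma}
\begin{proof}
Put $y=x+\mb(t_n)$. For fixed $K$, the range $y\le K$ contributes $o(1)$ to $N_n$ and to $\Lambda_n(1)$, the latter in probability. This follows from $\varphi(y+d_n)\le\e^{-\lambda d_n}e_\lambda(y)$, \eqref{Gform} and Lemma \ref{ext}. For fixed $\epsilon>0$, the same is true of the range $y\ge\epsilon t_n$, by Proposition \ref{bulk}(ii).

So we may restrict to $K_n\le y\le\epsilon_nt_n$, where $K_n\to\infty$ and $\epsilon_n\to0$ slowly. On this range $\omega_{t_n}(x+w)/\omega_{t_n}(x)\to\e^{\sqrt2w}$ uniformly. Therefore
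\[
\int\Phi(\theta\e^{-\lambda(x+m_n)})\,\omega_{t_n}(x)\,dx\to\theta^{\sqrt2/\lambda}N,\qquad\theta>0 .
\]
Proposition \ref{near} now gives the first assertion. The second follows by differentiating these convex functions at $\theta=1$ and using Lemma \ref{PhiPsi}.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{T1}(i)}

\emph{The norming.} Choose $C$ with $\varphi\ge1_{(-\infty,-C]}$. The continuous decreasing function $u_\varphi(t,\cdot)$ lies between $H(t,\cdot+C)$ and $\e^{c(\lambda)t}e_\lambda$. So we may define $m_t$ and $a_t$ by
\begin{equation}\label{defm}
u_\varphi(t,m_t)=\tfrac12,\qquad a_t:=\e^{\lambda m_t-c(\lambda)t},
\end{equation}
and we have
\begin{equation}\label{mbounds}
h_t-C\le m_t\le\nu(\lambda)t+C .
\end{equation}
Let $\Lambda_t$ be given by \eqref{cond} with $m=m_t$. Then $\E\,\e^{-\Lambda_t(1)}=\e^{-1/2}$.

The ratio $\varphi/e_\lambda$ is nonincreasing, and $\phi_\lambda/e_\lambda$ is nondecreasing. So $\varphi$ is steeper than every translate of $\phi_\lambda$. By Lemma \ref{cross},
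\[
u_\varphi(t,m_t+x)\le\phi_\lambda(x+x_0)\quad(x\ge0),\qquad\text{where }\phi_\lambda(x_0)=1/2 .
\]
With \eqref{Phi} this gives $\E\exp\{-\e^{-2\lambda x}\Lambda_t(1)\}\ge\e^{-\phi_\lambda(x+x_0)}$. Hence the family $\Lambda_t(1)$ is tight.

Consequently there are $\delta,M>0$ with $\p(\delta\le\Lambda_t(1)\le M)\ge\delta$ for all $t$. On that event, $\e^{-V_t/a_t}$ has conditional mean at least $\e^\delta$, and conditional second moment at most $\e^{4M}$. The Paley--Zygmund inequality gives
\begin{equation}\label{nonzero}
\inf_t\p(V_t/a_t<-\delta/2)>0 .
\end{equation}

\emph{Subcritical speeds.} Let $t_n\to\infty$ and $m_n=m_{t_n}$. By Proposition \ref{bulk}(i) we may assume that $\rho_n\to\rho$ vaguely. By \eqref{bulkconv} and tightness, $\rho$ is admissible. Its description in terms of $\Psi$ is contained in Proposition \ref{bulk}(ii). Put
\[
L(z):=\int z^{\mu/\lambda}W_\infty(\mu)\rho(d\mu).
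\]
Choose $\mu_n\uparrow\sqrt2$ so slowly that $\Lambda_n^{(-\infty,\mu_n]}(1)\to L(1)$ in probability. By \eqref{bulkconv} and \eqref{equi},
\begin{equation}\label{slow}
\Lambda_n^{(-\infty,\mu_n')}(z)\to L(z)\quad\text{in probability, whenever }\mu_n'\le\mu_n\text{ and }\mu_n'\to\sqrt2 .
\end{equation}

\emph{Critical speed.} Put $h_n=h_{t_n}$. Choose $R_n=o(t_n)$ with $h_n-R_n\le\mu_nt_n-\sqrt{t_n}$, and set
\[
g_n(y):=-\Phi(-i\e^{-\lambda(y+m_n-h_n)})1_{\{y\le R_n\}} .
\]
By \eqref{Phi}, \eqref{mbounds} and the tightness of $\Lambda_n(1)$, Proposition \ref{edge}(ii) applies to $g_n$. Pass to the subsequence it provides. For $\theta=\e^{\lambda w}$ and $\mu_n'=(h_n-R_n-w)/t_n$ we have the exact decomposition
\[
\Lambda_n(-i\theta)=\Lambda_n^{(-\infty,\mu'_n)}(-i\theta)-\langle g_n,X_{t_n}+h_n-w\rangle .
\]
By \eqref{slow} and \eqref{edgeconv}, for $\theta>0$ and $A\in\F_\infty$,
\[
\E[\e^{\Lambda_n(-i\theta)};A]\to\E\big[\exp\{L(-i\theta)-\kappa\theta^{\sqrt2/\lambda}D_\infty\};A\big].
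\]
Negative $\theta$ are obtained by conjugation.

Next we identify the last term. The function $\theta\mapsto\exp\Lambda_n^{[\mu_n,\infty)}(-i\theta)$ is a random characteristic function. By the same argument, it converges in the above sense to $\exp\{-\kappa\theta^{\sqrt2/\lambda}D_\infty\}$, extended by conjugation. So this limit is positive definite for almost every value of $D_\infty$. By scaling, $\exp\{-\kappa\theta^{\sqrt2/\lambda}\}$ is the characteristic function of a variable $S$, which is zero or strictly $(\sqrt2/\lambda)$-stable. If $\sqrt2/\lambda>2$, necessarily $S=0$.

This proves \eqref{main}. By \eqref{nonzero}, $\rho$ and $S$ are not both zero.

Finally, consider the conditional law of the limit on $\mathcal S$. It has a density if $S\ne0$ or if $\rho$ charges $(\lambda,\sqrt2)$. Otherwise it is the point mass at $-\rho(\{\lambda\})W_\infty(\lambda)<0$. In neither case does it charge $0$, which gives the tightness of $\log(|V_t|/a_t)$ on $\mathcal S$.

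The whole argument is unaffected if $m_t$ is changed by a bounded amount.\qed

\subsection{Proof of Theorem \ref{T1}(ii)}

Take $t_n\to\infty$ and $m_n=m_{t_n}$ from \eqref{defm}. We may assume $\rho_n\to\rho$ vaguely.

Suppose first that $\lambda<\sqrt2/2$. By Jensen's inequality, $\rho_n(\R)=\E\Lambda_n(1)\ge1/2$. By Proposition \ref{bulk}(iii), $\rho_n^\Psi(\R)$ has a positive finite limit. Since $\Psi(K\theta)\ge K\Psi(\theta)$ for $K\ge1$, we conclude that $a'_t\asymp a_t$.

Now assume \eqref{P}. By \eqref{mbounds} and (F2), $d_n=m_n-\mb(t_n)$ is bounded below. We claim that
\begin{equation}\label{Nbdd}
\sup_nN_n<\infty .
\end{equation}
Suppose instead that $N_n\to\infty$ along a subsequence. For fixed $K$ and $\epsilon$, the ranges $x+\mb(t_n)\le K$ and $x+\mb(t_n)\ge\epsilon t_n$ contribute bounded amounts to $N_n$. This follows from \eqref{Gform} and Proposition \ref{bulk}(i). So for suitable $K_n\to\infty$ and $\epsilon_n\to0$, Proposition \ref{near} applies to
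\[
g_n=N_n^{-1}\varphi(\cdot+d_n)1_{[K_n,\epsilon_nt_n]}
\]
with $N=1$. Then $\Lambda_n(1)\ge N_n(2\partial W_\infty+o(1))$ in probability. This contradicts tightness and proves \eqref{Nbdd}.

Since $N_n^\Psi\le CN_n$ and $\bar a_t\le Ca_t$, it follows that $a''_t\le Ca_t$.

Conversely, suppose $a_{t_n}/a''_{t_n}\to\infty$. Then $d_n\to\infty$ and $N_n^\Psi\to0$. By Proposition \ref{bulk}(ii), $\rho=0$. Along a subsequence $N_n\to N<\infty$, and Lemma \ref{pure} gives first $N=0$ and then $\Lambda_n(1)\to0$ in probability. This contradicts \eqref{defm}. Hence $a''_t\asymp a_t$.\qed

\subsection{Proof of Theorem \ref{T2}}

Put $\mu_*=\alpha_*\lambda$. Consider the finite sums $\sigma=\sum_jp_j\delta_{\mu_j}$ with rational $p_j>0$ and rational $\mu_j\in(\lambda,\mu_*)$. List them in a sequence $(\sigma_n)$ in which each appears infinitely often. For each $\sigma$, fix a number $\nu_\sigma$ with
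\begin{equation}\label{nusigma}
\frac{c(\mu_*)}{\mu_*}<\nu_\sigma<\min_j\Big(\frac{1-\mu_j^2/2}{\lambda}+\mu_j\Big).
\end{equation}
This is possible because the expression in parentheses is strictly decreasing in $\mu_j\ge\lambda$, and at $\mu_*$ it is at least $c(\mu_*)/\mu_*$. Note that $\nu_\sigma>\sqrt2\ge\mu_*$.

Let $\Gamma(x):=x\int_0^x(\e^{-s}-1+s)s^{-2}ds$. Then $\Gamma(x)\le C_px^p$ for $1<p\le2$, and $\Gamma(x)\le Cx\log(\e+x)$. A unit atom of $\pi$ at $r$ contributes $\Gamma(r\theta)$ to $\Psi(\theta)$ when $\theta\le1$. For every $\theta$ it contributes at most $\min\{\Gamma(r\theta),\theta\Gamma(r)\}$.

Given $t_n$, and with $\sigma=\sigma_n$, put $m_n=\nu_\sigma t_n$ and
\[
\pi_n:=\sum_j\frac{p_j'}{G_{t_n}(\mu_jt_n)}\,\delta_{r_j},\qquad r_j:=\e^{\lambda(\nu_\sigma-\mu_j)t_n},\qquad p_j':=\frac{p_j(1-\lambda\mu_j/2)}{\int\Gamma(\e^{-\lambda y})\e^{\mu_jy}dy}.
\]
By \eqref{nusigma}, $\int r\log(\e+r)\pi_n(dr)\to0$ as $t_n\to\infty$. Starting from $t_0=0$, we can therefore choose $t_n\ge t_{n-1}+1$ inductively so that
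\[
\int r\log(\e+r)\,\pi_n(dr)\le2^{-n-1}\e^{-c(\lambda)t_{n-1}},\qquad\Big(1+\sum_{l<n}\int r^2\pi_l(dr)\Big)\e^{c(\mu_*)t_n-\mu_*m_n}\le\frac1n .
\]
Let $\pi=\sum_n\pi_n$. Then \eqref{L} holds and $\int r\,\pi(dr)\le1/2$. So there is $b\in[1/2,1]$ with $\psi(1)=0$.

Fix $\sigma$, and let $n\to\infty$ along the indices with $\sigma_n=\sigma$. Split $\Psi$ into three parts.

The part coming from $b$ and from $\pi_l$, $l<n$, is at most $C(1+\sum_{l<n}\int r^2d\pi_l)\theta^{\alpha_*}$. The part coming from $\pi_l$, $l>n$, is at most $C2^{-n}\e^{-c(\lambda)t_n}\theta$. Both contribute $o(1)$ to $\rho_n^\Psi(\R)$. Bounds by powers $\theta^p$ with $p\le\alpha_*$ are preserved by the integral in \eqref{comp}. So these parts also contribute $o(1)$ to the resulting upper bound on $\rho_n(\R)$.

For the $j$th atom of $\pi_n$, substitute $x=-\mu_jt_n+y$. Then
\[
r_j\e^{-\lambda(x+m_n)}=\e^{-\lambda y},\qquad G_{t_n}(x)/G_{t_n}(\mu_jt_n)=\e^{\mu_jy-y^2/2t_n}.
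\]
Take $\lambda<\mu'<\min_j\mu_j$. We have $\Gamma(\e^{-\lambda y})\le C\min\{\e^{-\mu_*y},\e^{-\mu'y}\}$, and this bound is again preserved by \eqref{comp}. Dominated convergence gives $\rho_n^\Psi\to(1-\lambda\mu/2)\sigma(d\mu)$. It also shows that $\rho_n(\R)$ is bounded, and that $\rho_n$ concentrates on the support of $\sigma$.

By Proposition \ref{bulk}, every limit point of $\rho_n$ equals $\sigma$, and
\[
\Lambda_n(z)\to\int z^{\mu/\lambda}W_\infty(\mu)\sigma(d\mu)\quad\text{in probability}.
\]
Now let $\rho$ be admissible. Restrict $\rho$ to compact subsets of $I_\lambda$, and use the $L^1$-continuity of $W_\infty(\cdot)$. This shows that $\int\theta^{\mu/\lambda}W_\infty\,d\rho$ is a limit in probability of the corresponding integrals for measures $\sigma$ in our list, simultaneously for all rational $\theta>0$. A diagonal argument and \eqref{cond} complete the proof.\qed

\subsection{Proof of Theorem \ref{T3}}

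By Lemma \ref{indexlem}, we may replace $\Psi$ by $\Phi$ in \eqref{index}. For a norming $m$ at time $t$, the measure $\rho_t$ has density
\[
\sqrt{t/2\pi}\;\varphi(m-\mu t)\,\e^{t(1-\mu^2/2)}.
\]
Suppose that for some $\mu_0\in[\lambda,\sqrt2]$,
\begin{equation}\label{phiup}
\varphi(y)\le\e^{-\mu_0y+o(y)}\qquad(y\to\infty).
\end{equation}
Since $\varphi\le e_\lambda$, we then have $\varphi(y)\le C_\delta\e^{-\mu_0y+\delta|y|}$ on $\R$ for every $\delta>0$. So, for $m=O(t)$, the density is at most
\begin{equation}\label{laplace}
\exp\big\{c(\mu_0)t-\mu_0m-t(\mu-\mu_0)^2/2+o(t)(1+|\mu|)\big\}.
\end{equation}
If equality holds in \eqref{phiup}, then equality holds in \eqref{laplace} for bounded $\mu\le m/t$.

\medskip
\noindent\emph{Proof of (i).} Here \eqref{phiup} holds with equality for $\mu_0=\alpha\lambda<\sqrt2$. (When $\alpha=2$, use $\Phi(\theta)\ge\Phi(1)\theta^2$ for $\theta\le1$.) Choose $m=m^*_t$ so that $\rho_t(\R)=1$. Since $\nu(\mu_0)>\mu_0$, \eqref{laplace} shows that $m_t^*/t\to\nu(\mu_0)$, and then that $\rho_t\to\delta_{\mu_0}$ weakly. Proposition \ref{bulk}(iii) gives
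\[
\Lambda_t(z)\to z^\alpha W_\infty(\alpha\lambda),\qquad\rho_t^\Psi(\R)\to1-\alpha\lambda^2/2 .
\]
Replacing $m_t^*$ by $m_t^*-w$ multiplies both limits by $\e^{\mu_0w}$. By monotonicity in $w$, the norming $a'_t$ corresponds to $\e^{\mu_0w}\to(1-\alpha\lambda^2/2)^{-1}$. This proves (i).

\medskip
\noindent\emph{Proof of (ii).} Now \eqref{phiup} holds with $\mu_0=\sqrt2$. For $\theta\le1$ we have $\pi((1/\theta,\infty))\le C\psi_0(\theta)\le C\Psi(\theta)$, so \eqref{P} holds. By \eqref{laplace},
\begin{equation}\label{rhozero}
\rho_t\to0\text{ vaguely for the norming }m=\mb(t),\text{ and hence for every larger one}.
\end{equation}
Since \eqref{M} fails, $\int_0^\infty y\e^{\sqrt2y}\Psi(\e^{-\lambda y})dy=\infty$ by Lemma \ref{indexlem}. By \eqref{Gform} and Fatou's lemma, $N_t^\Psi\to\infty$ for the norming $m=\mb(t)+d$, for every fixed $d$.

Hence $a''_t/\bar a_t\to\infty$, and for the norming $a''_t$ we have $N_t^\Psi=1$ for large $t$. For this norming $N_t$ is bounded, by \eqref{Nbdd} and $a''_t\asymp a_t$. By Lemma \ref{pure}, its only limit point is $(1-\lambda/\sqrt2)^{-1}$, and (ii) follows.

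\medskip
\noindent\emph{Proof of (iii).} Under \eqref{M} we have $\Psi(\theta)\le C\theta^{\sqrt2/\lambda}$. So \eqref{index}, \eqref{P} and \eqref{rhozero} hold. By Lemma \ref{indexlem},
\[
\int_0^\infty y\e^{\sqrt2y}\varphi(y)\,dy<\infty .
\]
Hence $\bar a_t\asymp a''_t\asymp a_t$. We may therefore repeat the proof of Theorem \ref{T1}(i) with $m_n=h_n=\mb(t_n)$. Every limit point has $\rho=0$, and so $S\ne0$.

It remains to see that $S$ does not depend on the subsequence. Let $g^1,g^2,g^3$ be the real part of $-\Phi(-ie_\lambda)$ and the positive and negative parts of its imaginary part. By \eqref{slow} with $L=0$, the cut-off at $R_n$ may be removed. So the constants in the proof of Proposition \ref{edge}(ii) satisfy
\[
\E\,\e^{-\kappa(p)D_\infty}=\lim_n\E\exp\Big\{-\Big\langle\sum_jp_jg^j,X_{t_n}+\mb(t_n)\Big\rangle\Big\}.
\]
By Lemma \ref{ext}, the right side does not depend on the sequence. Hence neither does $\kappa(\cdot)$, nor $\kappa(1,i,-i)$. Absorbing $c_\phi$ into $S$ gives (iii).

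\medskip
\noindent\emph{Necessity of \eqref{index}.} Suppose that $V_t/b_t$ converges to a non-zero limit. By Theorem \ref{T1}(i), $b_t\asymp a_t$ for large $t$.

The variable $V_t$ is infinitely divisible. Let $\chi_t$ be the distinguished logarithm of its characteristic function. Then $\chi_t(\theta/b_t)$ converges for each $\theta$, and it is bounded in modulus by $C(1+\theta^2)$. By the branching property at time $1$,
\[
\E\,\e^{i\theta V_{t+1}/b_t}=\E\exp\int\chi_t\big(\theta\e^{-\lambda x-c(\lambda)}/b_t\big)X_1(dx).
\]
So $V_{t+1}/b_t$ converges in distribution. Since $V_{t+1}/b_{t+1}$ has a non-zero limit, $b_{t+1}/b_t$ converges. With \eqref{mbounds}, it follows that along the integers $m_t/t$ converges to a limit in $[\sqrt2,\nu(\lambda)]$. Write this limit as $\nu=c(\mu_0)/\mu_0$ with $\mu_0\in[\lambda,\sqrt2]$.

By Proposition \ref{bulk}(i) and \eqref{logder}, $\varphi(m_t-\mu t)G_t(\mu t)$ is bounded for each $\mu\in(0,\sqrt2)$. Since $\log\varphi$ is Lipschitz,
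\[
\liminf_{y\to\infty}\frac{-\log\varphi(y)}y\ge\sup_{0<\mu<\sqrt2}\frac{1-\mu^2/2}{\nu-\mu}=\mu_0 .
\]
Thus \eqref{phiup} holds. If $\mu_0=\sqrt2$, this is \eqref{index} with $\alpha=\alpha_*$.

If $\mu_0<\sqrt2$, then \eqref{laplace} shows that $\rho_t(\{|\mu-\mu_0|>\epsilon\})\to0$ for every $\epsilon>0$. On the other hand, $\rho_t(\R)\ge1/2$. Using again that $\log\varphi$ is Lipschitz, we get
\[
\varphi((\nu-\mu_0)t)\ge\e^{-(1-\mu_0^2/2)t-o(t)}=\e^{-\mu_0(\nu-\mu_0)t-o(t)}.
\]
So $-\log\varphi(y)/y\to\mu_0$, and \eqref{index} holds.

Finally, $a'_t/\bar a_t\to\infty$ in case (i), because $\nu(\alpha\lambda)>\sqrt2$, and $a''_t/\bar a_t\to\infty$ in case (ii). So $\bar a_t$ is a valid norming only in case (iii).\qed

\subsection{The case $\lambda=0$}\label{sec:zero}

When $\lambda=0$ there is no averaging over space. The Laplace exponent satisfies $\theta U'=-\psi(U)$, which gives $(\Phi/\theta)'=\psi_0(U)/\theta^2$. Hence $\Phi\sim\Psi$ at $0$, as in Lemma \ref{PhiPsi}. Put $\theta_t=\e^{-t}/a'_t$, so that $\e^t\Psi(\theta_t)=1$. Then \eqref{cond} becomes
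\[
\E[\e^{-zV_t/a'_t}\,|\,\F_t]=\exp\{W_t(0)\,\Phi(z\theta_t)/\Psi(\theta_t)\}.
\]
By \eqref{Phi}, $V_t/a'_t$ is always tight. Its limit points have exponents $W_\infty(0)L(-i\theta)$, where $L$ is a limit point of $z\mapsto\Phi(z\theta_t)/\Phi(\theta_t)$. In particular, the conclusion of Theorem \ref{T3}(i) holds for $\lambda=0$ when $\Psi$ is regularly varying at $0$ with index $\alpha$.

\appendix
\section{Appendix}

The first lemma is a variant of Bramson's barrier estimates \cite{Br}.

\begin{lemma}\label{bridge}
Let $\zeta_s(r):=1+(r\wedge(s-r))^{1/3}$. Let $Q_s(x,y;A)$ be the probability that a Brownian bridge of length $s$ from $x$ to $y$ stays above $A\zeta_s$. For every $A\in\R$,
\[
\frac{Q_s(x,y;A)}{1-\e^{-2xy/s}}\to1\qquad\text{as }x\wedge y\to\infty,\text{ uniformly in }s>0 .
\]
In particular, $Q_s(x,y;A)\le C(1+x)(1+y)/s$ for $x,y\ge0$.
\end{lemma}
\begin{proof}
The denominator is $Q_s(x,y;0)$. For $A>0$, the ratio is the probability that a three-dimensional Bessel bridge from $x$ to $y$ stays above $A\zeta_s$. This bridge stochastically dominates the Bessel bridge from $x$ to $0$. The latter can be written as $(1-r/s)R_{rs/(s-r)}$, where $R$ is a three-dimensional Bessel process started at $x$.

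So the probability of a failure on $[0,s/2]$ is at most the probability that $R_r\le2A(1+r^{1/3})$ for some $r\ge0$. By the Dvoretzky--Erd\H{o}s test, this tends to $0$ as $x\to\infty$. The interval $[s/2,s]$ is handled by time reversal.

Gaussian measures are log-concave, so $A\mapsto Q_s(x,y;A)$ is log-concave. Thus, for $A>0$,
\[
Q_s(x,y;0)\le Q_s(x,y;-A)\le Q_s(x,y;0)^2/Q_s(x,y;A),
\]
which settles negative $A$. The last assertion follows by monotonicity in $x$ and $y$.
\end{proof}

\begin{lemma}\label{indexlem}
\begin{description}
\item{(i)} The limit \eqref{index} exists if and only if it exists with $\Phi$ in place of $\Psi$. The two limits are then equal.
\item{(ii)} Condition \eqref{M} is equivalent to $\int_0^\infty y\e^{\sqrt2y}\Psi(\e^{-\lambda y})dy<\infty$, and also to $\int_0^\infty y\e^{\sqrt2y}\varphi(y)dy<\infty$.
\end{description}
\end{lemma}
\begin{proof}
(i) By \eqref{comp}, for $1\le p<q$ the bound $O(\theta^p)$ holds for $\Phi$ if and only if it holds for $\Psi$. So the two lower limits agree; call the common value $\alpha$. Since $\Psi\le C\Phi$, convergence for $\Psi$ implies convergence for $\Phi$.

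For the converse we may assume $\alpha<\alpha_*$. Split the integral in \eqref{comp} at $r=\theta^{-\epsilon}$. For $p=1$, and for any $1<p<\alpha$, this gives
\[
\Phi(\theta)\le C\theta^{-2\epsilon}\Psi(\theta)+C_p\theta^{p+(q-p)\epsilon}.
\]
Take $p$ so close to $\alpha$ that the last term is $o(\Phi(\theta))$. Then $\Psi(\theta)\ge\theta^{\alpha+2\epsilon+o(1)}$ for every $\epsilon>0$, as required.

(ii) The two integrals converge together, by \eqref{comp} and $q\lambda>\sqrt2$. Put $p=\sqrt2/\lambda$. If $p\ge2$ they diverge, because $\Psi(\theta)\ge\Psi(1)\theta^2$ for $\theta\le1$. If $1<p<2$, let $\Gamma$ be as in the proof of Theorem \ref{T2}. The integral
\[
\int_0^1\Gamma(r\theta)\,\theta^{-p-1}\log(1/\theta)\,d\theta
\]
is of order $r^2$ for $r\le1$, and of order $r^p\log(\e+r)$ for $r\ge1$. Integrating against $\pi$ gives the claim.
\end{proof}

\end{document}
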